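\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\nd}[2]{#1\langle #2\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\diag}{\operatorname{diag}}

\title{Equivalence of Stratified Macro Forest Transducers is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

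\begin{document}
\maketitle

\begin{abstract}
Seidl, Maneth and Kemper gave a decision procedure for equivalence of deterministic top-down
tree-to-string transducers. We extend their theorem to transducers with any number of
accumulating parameters, which may be copied and self-nested without bound. The one restriction,
which is itself decidable, is \emph{stratification}: the $j$th parameter holds a tree of level $j$,
and a state which uses this parameter builds all its trees of level $j$ on top of it.
For the proof we construct a faithful matrix representation of output forests in which
substitution is a fixed polynomial map, regardless of how often the parameters occur.
We also prove that unrestricted substitution has no such representation over any field, already
for a single parameter.
\end{abstract}

\section{Introduction}\label{s:intro}

A tree transducer is a functional program which is defined by structural recursion over an input
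tree. In a \emph{top-down} transducer, the input tree is the only argument of each function, or
\emph{state}. In a \emph{macro} transducer~\cite{EV85}, states have further arguments in which they
accumulate output. Engelfriet~\cite{Eng80} asked whether equivalence is decidable for the
deterministic versions of these models. For top-down transducers with string output, the question
was answered positively by Seidl, Maneth and Kemper~\cite{SMK18}. Their result covers parameters if
the output alphabet is unary, or if parameters are copied only boundedly often. They leave open the
case of general macro transducers, with string output as well as with tree output.

Unbounded copying, however, arises as soon as a transducer substitutes expressions for variables.
Consider the symbolic execution of programs with two registers. Programs are built from a
statement $\mathsf{step}$ by sequential composition and repetition. For $j=1,2$, the state $q_j$
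below returns the expression held by register $j$ after the program has run:
\[
\begin{array}{lcl}
q_j(\mathsf{seq}(x_1,x_2),y_1,y_2)&\to&q_j(x_2,\;q_1(x_1,y_1,y_2),\;q_2(x_1,y_1,y_2))\\
q_j(\mathsf{twice}(x_1),y_1,y_2)&\to&q_j(x_1,\;q_1(x_1,y_1,y_2),\;q_2(x_1,y_1,y_2))\\
q_1(\mathsf{step},y_1,y_2)&\to&\nd{\mathsf{mul}}{y_1\,y_1}\\
q_2(\mathsf{step},y_1,y_2)&\to&\nd{\mathsf{add}}{y_2\;\nd{\mathsf{mul}}{y_1\,y_2}}.
\end{array}
\]
Both parameters are copied, and the second depends on the first. The rules for $\mathsf{twice}$ are
\emph{self-nested}, i.e., they nest calls on the same subtree. On the input
$\mathsf{twice}^n(\mathsf{step})$, the state $q_1$ produces $2^{2^n}$ leaves. No top-down
tree-to-string transducer can do this, since its output length is at most exponential in the height
of the input.

Our main result, Theorem~\ref{t:main}, decides equivalence for the class of \emph{stratified}
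transducers, which contains this example. Outputs are forests, so that strings and ranked trees are
both covered. Every transducer without parameters is stratified, and thus the main theorem
of~\cite{SMK18} is a special case. Another special case consists of the transducers in which each
new value of $y_j$ is a tree that contains the old value of $y_j$ and no later parameter.
No bound is imposed on the number of parameters, on copying, or on nesting.

The method of~\cite{SMK18} applies whenever the behavior of a transducer on an input tree is
described by a vector of fixed dimension, and each input symbol acts on such vectors by a polynomial
map. Copying is an obstacle to such a description, because a term with $n$ occurrences of a
parameter normally denotes a function of degree $n$. We remove the obstacle in two steps.
First, we encode trees in a free group, where a subtree is recorded by its \emph{quotient} with a
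sibling. A value substituted into both siblings cancels from this quotient, so that only one copy of
it remains. Second, we treat the subtrees built from earlier parameters as letters of an infinite
alphabet. We represent the free group on these letters by matrices in such a way that substituting
into all letters at once is a single conjugation.

One would like to drop the restriction altogether. We do not achieve this, and our results do not
settle the equivalence problem for arbitrary macro transducers. We do prove, in
Theorem~\ref{t:nogo}, that no better encoding can settle it: if terms may freely mix a parameter with
trees of the kind substituted for it, then substitution has no faithful polynomial representation of
bounded degree.

\subsection*{Related Work}

Equivalence problems for tree transducers are surveyed in~\cite{Man14}. Equivalence is decidable
for macro tree transducers of linear size increase~\cite{EM06}, a result which is subsumed
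by~\cite{SMK18}. It is also decidable for \emph{separated basic} macro tree transducers~\cite{CF82},
in polynomial time if they are total~\cite{SPM19}. These may copy parameters and pass them around
freely, but they may not call states inside arguments. The transducer above belongs to neither
class, and we do not claim to cover all separated basic transducers. For the related model of
higher-order recursion schemes, Xiao and Sun have recently shown that equivalence is
undecidable~\cite{XS26}.

Closest to our approach is the work of Boiret, Pi\'orkowski and Schmude~\cite{BPS18}. They present
the method of~\cite{SMK18} as the \emph{simulation} of an output algebra by polynomial maps, and give
such a simulation for unordered contexts with boundedly many occurrences of holes. They leave the
case of general contexts open, and show that the obvious attempt, via polynomials with substitution,
leads to an undecidable problem. For ordered forests, our Proposition~\ref{p:code} is a simulation
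with unboundedly many occurrences, and Theorem~\ref{t:nogo} excludes a simulation of general
contexts.

Two of our ingredients have further predecessors. Terms with repeated occurrences of a single
variable have been treated as words, by means of unique factorization, in the analysis of Herbrand
equalities~\cite{SPS15}. Our encoding avoids computing that factorization. The proof of
Lemma~\ref{l:pingpong} is a block version of the classical construction of free linear groups from
attracting and repelling subspaces~\cite{Tits72}.

\subsection*{Organization of the paper}

Section~\ref{s:prelim} fixes the transducer model and recalls the method of invariants.
Section~\ref{s:strat} introduces stratification. The two steps of the encoding are carried out in
Sections~\ref{s:group} and~\ref{s:matrix}, and combined into a decision procedure in
Section~\ref{s:decide}. Section~\ref{s:apply} lists consequences for particular models.
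Section~\ref{s:limit} contains the negative result for unrestricted parameters.

\section{Preliminaries}\label{s:prelim}

We write $[l]$ for $\{1,\dots,l\}$, and $\T_\Sigma$ for the set of trees over a ranked input alphabet
$\Sigma$. Let $\Delta$ be a finite output alphabet, and let $y_1,\dots,y_l$ be \emph{parameters}.
A \emph{forest} is a finite sequence of output trees, and an \emph{output tree} is either a parameter
or of the form $\nd ah$ with $a\in\Delta$ and $h$ a forest. The empty forest is $\epsilon$, and
$\nd a\epsilon$ is abbreviated to $a$. Thus strings over $\Delta$ are particular forests.
By $F[s_1,\dots,s_l]$ we denote the result of simultaneously replacing each $y_j$ in the forest $F$
with the forest $s_j$.

A \emph{deterministic macro forest transducer} $M$ (cf.~\cite{PS04}), or \emph{transducer} for short,
has a finite set of states. For each state $q$ and each $f\in\Sigma$ of rank $m$, it has at most one
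rule $q(f(x_1,\dots,x_m),y_1,\dots,y_l)\to T$, where
\[
T\;::=\;\epsilon\;\mid\;y_j\;\mid\;T_1\,T_2\;\mid\;\nd a{T_1}\;\mid\;q'(x_i,T_1,\dots,T_l)
\qquad(j\in[l],\ i\in[m]).
\]
It also has an \emph{axiom} $T_0$, which is an expression of this form with $m=1$.
For $\mathbf t=(t_1,\dots,t_m)$, the rule above defines the forest
$\sem q(f\,\mathbf t)=\sem T\,\mathbf t$. Here the first four constructs denote themselves, and
\begin{equation}\label{eq:call}
\sem{q'(x_i,T_1,\dots,T_l)}\,\mathbf t\;=\;
\sem{q'}(t_i)\,\bigl[\sem{T_1}\,\mathbf t,\dots,\sem{T_l}\,\mathbf t\bigr].
\end{equation}
A value is undefined if the rule for it is missing, or if a value from which it is built is
undefined. The output of $M$ is $M(t)=\sem{T_0}\,t$, and $\dom(M)$ is the set of inputs for which it
is defined. Two transducers are \emph{equivalent} if they define the same partial function.
By adding unused parameters, we may assume that they have the same $l$.

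The macro tree-to-string transducers of~\cite{SMK18} are obtained when $\nd a{T_1}$ occurs with
$T_1=\epsilon$ only, and the top-down tree-to-string transducers when, in addition, $l=0$.
Macro tree transducers are obtained when all right-hand sides and arguments are ranked trees.

\subsection*{Polynomial Invariants}

Let $K$ be a field of rational functions over $\Q$ in finitely many indeterminates.
A \emph{polynomial tree automaton} over $K$ is a finite deterministic bottom-up tree automaton in
which each transition $f(p_1,\dots,p_m)\to p$ carries a polynomial map $\pi:(K^n)^m\to K^n$.
Every input tree thus evaluates to a state and a vector. Let $V_p\subseteq K^n$ consist of the
vectors of the trees which evaluate to the state $p$.

\begin{theorem}[\cite{SMK18}, see also {\cite[Section~2]{BPS18}}]\label{t:hilbert}
Given a polynomial tree automaton over $K$, a state $p$ and a polynomial $r$ in $n$ variables over
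$K$, it is decidable whether $r$ vanishes on $V_p$.
\end{theorem}

The theorem is proved in~\cite{SMK18} over $\Q$, and its extension to computable fields is noted
in~\cite{BPS18}. We recall the argument. A family of ideals $I_p$ is \emph{inductive} if, for each
transition as above and each $r\in I_p$, the polynomial $r\circ\pi$ lies in the ideal generated by
$I_{p_1},\dots,I_{p_m}$, written in $m$ disjoint sets of variables. In this case, $I_p$ vanishes on
$V_p$. The family of vanishing ideals of the sets $V_p$ is inductive, because over any field the
vanishing ideal of a Cartesian product is generated by those of its factors. Ideals are finitely
generated, and inductiveness can be checked with Gr\"obner bases. One can therefore search in
parallel for an inductive family with $r\in I_p$ and for a counterexample.

\section{Stratified Transducers}\label{s:strat}

Fix a \emph{level map} $\lambda:\Delta\to\{0,\dots,l\}$, and put $\lambda(y_j)=j$. The \emph{level}
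$\lev(h)$ of a forest is the largest level of a symbol occurring in it, where $\lev(\epsilon)=-1$.
Let $\U_i$ be the set of output trees of level $i$.

A tree $\nd ah$ with $\lambda(a)>\lev(h)$ is called a \emph{source}. Thus every minimal tree of level
$j$ is either a source or the parameter $y_j$. For a forest $F$, let $\src(F)$ be the set of levels
of the sources among its subtrees, and let $\var(F)$ be the set of $j$ such that $y_j$ occurs in $F$.
The substitution $F[s_1,\dots,s_l]$ is \emph{admissible} if, for every $j\in\var(F)$,
\begin{enumerate}
\item[(A1)] $s_j$ is a single tree of level $j$, and
\item[(A2)] $j\notin\src(F)$, i.e., every subtree of $F$ of level $j$ contains $y_j$.
\end{enumerate}
Nothing is required of the arguments for unused parameters.

The \emph{guarded semantics} of a transducer is defined like the ordinary one, except that the value
of a call \eqref{eq:call} is undefined also when its substitution is not admissible.
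Let $\dom_\lambda(M)\subseteq\dom(M)$ be the domain of $M$ in the guarded semantics. On this set the
two semantics agree. We call $M$ \emph{$\lambda$-stratified} if $\dom_\lambda(M)=\dom(M)$.

\begin{example}\label{e:strat}
The transducer from the introduction, with axiom $q_2(x_1,y_1,y_2)$, is stratified for the level map
which is constantly $0$. Indeed, $\sem{q_j}(t)$ is always a tree of level $j$.

Parameters may also be initialized with ordinary output symbols. Let $\lambda(e)=1$ and
$\lambda(g)=0$, and consider the following rules, in which unused parameters are omitted:
\[
\begin{array}{lcl@{\qquad\qquad}lcl}
p(s(x_1),y_1)&\to&y_1\;p(x_1,\nd g{y_1})&p(o,y_1)&\to&\epsilon\\
p'(s(x_1))&\to&p'(x_1)\;r(x_1)&p'(o)&\to&\epsilon\\
r(s(x_1))&\to&\nd g{r(x_1)}&r(o)&\to&e.
\end{array}
\]
The axioms $p(x_1,e)$ and $p'(x_1)$ give two $\lambda$-stratified transducers. Both translate
$s^n(o)$ into the first $n$ trees of the sequence $e,\nd ge,\nd g{\nd ge},\dots$, although only one of
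them builds these trees in a parameter.\qed
\end{example}

The \emph{type} of a forest $h$ consists of $\lev(h)$, $\var(h)$, $\src(h)$, and the information
whether $h$ is a sequence of zero, one, or more trees. There are finitely many types.

\begin{lemma}\label{l:types}
\begin{enumerate}
\item The types of $hh'$ and $\nd ah$ are determined by $a$ and the types of $h,h'$.
The types of $F,s_1,\dots,s_l$ determine whether $F[s_1,\dots,s_l]$ is admissible and, if it is, the
type of the result.
\item The sets $\dom(M)$ and $\dom_\lambda(M)$ are effectively regular. In particular, it is
decidable whether $M$ is $\lambda$-stratified.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement, only the type of the result of a substitution needs an argument.
By (A1), each parameter of $F$ is replaced with a tree of the same level. Hence the number of trees
in the sequence is unchanged, and every subtree of $F$ keeps its level. The parameters of the result
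are those of the $s_j$ with $j\in\var(F)$. Its source levels are those of $F$ together with those of
these $s_j$.

For the second statement, a bottom-up automaton records for each state $q$ whether $\sem q(t)$ is
defined, whether it is defined in the guarded semantics, and in the latter case its type.
By the first statement, this information can be propagated through the rules and the axiom.
\end{proof}

Since there are finitely many level maps, we can also decide whether two given transducers are
stratified for a common one.

\section{From Trees to the Free Group}\label{s:group}

Let $\alpha,\beta$ be new letters, and introduce a letter $[u]$ for every output tree $u$.
For $i=0,\dots,l+1$, let $G_i$ be the free group with basis
\[
B_i=\{\alpha,\beta\}\cup\Delta\cup\{[u]\mid\lev(u)<i\}.
\]
For a forest $h=u_1\cdots u_n$ of level less than $i$, we put $[h]=[u_1]\cdots[u_n]\in G_i$.

We now define $E(u)\in G_i$ for the trees $u\in\U_i$, together with four elements of $G_i$ for each
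forest $h$ of level $i\geq0$. Such a forest can be written uniquely as
\begin{equation}\label{eq:split}
h=w_0\,u_1\,w_1\cdots u_m\,w_m\qquad\text{with } m\geq1,\ u_r\in\U_i,\ \lev(w_r)<i.
\end{equation}
We put
\begin{align*}
\head(h)&=[w_0],\qquad\first(h)=E(u_1),\qquad\last(h)=E(u_m),\\
\body(h)&=[w_1]\prod_{r=2}^m\Bigl(\alpha\,E(u_{r-1})E(u_r)^{-1}\,\beta\;[w_r]\Bigr),
\end{align*}
and, for $u\in\U_i$,
\begin{equation}\label{eq:E}
E(u)=\begin{cases}
1&\text{if }u=y_i,\\
a\,[h]&\text{if }u=\nd ah\text{ is a source},\\
a\;\head(h)\;\alpha\beta\;\body(h)\;\last(h)&\text{if }u=\nd ah\text{ with }\lev(h)=i.
\end{cases}
\end{equation}

\begin{example}
Let $\lambda(f)=\lambda(g)=0$ and $s\in\U_1$. Then $E(\nd gs)=g\,\alpha\beta\,E(s)$, and
\[
E(\nd f{\nd gs\;s})
=f\,\alpha\beta\;\alpha\bigl(g\,\alpha\beta\,E(s)\,E(s)^{-1}\bigr)\beta\;E(s)
=E(\nd f{\nd g{y_1}\;y_1})\;E(s).
\]
Although $s$ occurs twice, its substitution for $y_1$ amounts to one multiplication.\qed
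\end{example}

Despite such cancellations, no information is lost.

\begin{lemma}\label{l:inj}
For each $i$, the map $E:\U_i\to G_i$ is injective.
\end{lemma}

\begin{proof}
Give weight $1$ to $\alpha$ and $\beta^{-1}$, weight $-1$ to $\beta$ and $\alpha^{-1}$, and weight $0$
to all other letters and their inverses. Call a word \emph{balanced} if it has weight $0$ and no
prefix of negative weight. This property is preserved by concatenation, by formal inversion, and by
deleting a factor $xx^{-1}$. The elements of $G_i$ with balanced reduced word therefore form a
subgroup $H$.

A \emph{block} is either a letter of $B_i\setminus\{\alpha,\beta\}$, or a \emph{bracket}
$\alpha d\beta$ with $d\in H$. A balanced word neither starts with $\alpha^{-1}$ nor ends with
$\beta^{-1}$. Hence $\alpha d\beta$ is reduced if $d$ is. Every block starts and ends with a basis
letter, so a product of blocks is reduced as well. In this product, the boundaries between blocks are
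exactly the positions at which the prefix has weight $0$. Thus a product of blocks determines its
sequence of blocks. All blocks lie in $H$, and so, by induction, every $E(u)$ is a product of blocks.

We show by induction on $u$ that $E(u)$ determines $u$. The sequence of blocks is empty precisely if
$u=y_i$. Otherwise $u=\nd ah$, and the first block is $a$. Consider the blocks which follow it, up to
but excluding the next block from $\Delta$, or up to the end if there is none. If they include no
bracket, then $u$ is a source, and they spell $[h]$. If they include a bracket, then they spell
$\head(h)\,\alpha\beta\,\body(h)$, and the remaining blocks spell $E(u_m)$, in the notation of
\eqref{eq:split}. We can then read off $m$, the forests $w_0,\dots,w_m$, and the quotients
$E(u_{r-1})E(u_r)^{-1}$. Together with $E(u_m)$, these quotients determine all $E(u_r)$. By the
induction hypothesis, the trees $u_r$ are determined as well.
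\end{proof}

\section{From the Free Group to Matrices}\label{s:matrix}

A substitution also changes the letters $[u]$, and $E(u')$ may contain any number of these.
We therefore need representations of the groups $G_i$ in which all letters change in the same way.
Call a map $L$ from a set to $K^{d\times d}$ \emph{separating} if $L(b)-L(b')$ is nonsingular
whenever $b\neq b'$. This strong form of injectivity can be passed from a set to the free group over
it. Below, $I$ denotes an identity matrix.

\begin{lemma}\label{l:pingpong}
Let $K\supseteq\Q$ be a field, $L:B\to K^{d\times d}$ a separating map, and $z,\tau$ new
indeterminates. Then there is a separating homomorphism $\rho$ from the free group over $B$ to
$\mathrm{GL}_{2d}(K(z,\tau))$ with the following property. The $d\times d$ blocks of $\rho(b)$ and
$\rho(b)^{-1}$, for $b\in B$, are the values at $L(b)$ of fixed polynomials over $\Q(z,\tau)$.
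\end{lemma}

\begin{proof}
Extend $L$ to the inverse letters by $L(b^{-1})=L(b)+zI$. The extension is still separating, because
$\det(zI+Z)\neq0$ for every matrix $Z$ over $K$. For $x=b^{\eta}$ with $\eta=\pm1$, define
\[
\mathsf c(x)=\begin{pmatrix}L(x)\\ I\end{pmatrix},\qquad
\mathsf r(x)=\begin{pmatrix}-I&L(x^{-1})\end{pmatrix},\qquad
P(x)=\eta z^{-1}\,\mathsf c(x)\,\mathsf r(x).
\]
The matrix $\mathsf r(x)\,\mathsf c(x')=L(x^{-1})-L(x')$ is zero for $x'=x^{-1}$ and nonsingular
otherwise. For $x'=x$ it equals $\eta zI$. Hence $P(x)$ and $P(x^{-1})$ are idempotents of rank $d$
which annihilate each other, and their sum is the identity. It follows that
\[
\rho(x)=\tau P(x)+\tau^{-1}P(x^{-1})
\]
satisfies $\rho(x)\rho(x^{-1})=I$. This defines a homomorphism whose blocks have the stated form.

Since $\rho(w)-\rho(w')=\rho(w')(\rho(w'^{-1}w)-I)$, it remains to show that $1$ is not an eigenvalue
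of $\rho(w)$ for $w\neq1$. After conjugation, $w=x_1\cdots x_n$ is cyclically reduced with $n\geq1$.
The matrix $\tau^{-n}\rho(w)$ is a polynomial in $\tau^{-1}$ with constant term
\[
\Pi=P(x_1)\cdots P(x_n)=\pm z^{-n}\,\mathsf c(x_1)\,N\,\mathsf r(x_n),
\qquad N=\prod_{k=1}^{n-1}\mathsf r(x_k)\,\mathsf c(x_{k+1}).
\]
The nonzero eigenvalues of $\Pi$, with multiplicities, are those of the $d\times d$ matrix
$\pm z^{-n}N\,\mathsf r(x_n)\,\mathsf c(x_1)$. This matrix is nonsingular, as $w$ is cyclically
reduced. So $\Pi$ has $d$ nonzero eigenvalues.

Take the absolute value on $K(z,\tau)$ which is trivial on $K(z)$ and has $|\tau|=2$, and extend it to
an algebraic closure. The characteristic polynomial of $\tau^{-n}\rho(w)$ reduces to that of $\Pi$.
Hence $d$ of its roots have absolute value $1$, and $\rho(w)$ has $d$ eigenvalues of absolute value
$2^n$. The same argument for $w^{-1}$ shows that $\rho(w)$ has $d$ eigenvalues of absolute value
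$2^{-n}$. These are all $2d$ eigenvalues, and none of them equals $1$.
\end{proof}

We apply the lemma once for each level. For $i=0,\dots,l+1$, we construct a field $K_i$ and a
separating map $L_i:B_i\to K_i^{d_i\times d_i}$. By $\rho_i$ we denote the representation of $G_i$
over $K_i(z_i,\tau_i)$ which Lemma~\ref{l:pingpong} provides for $L_i$.

Let $K_0=\Q$ and $d_0=1$, and let $L_0$ assign distinct integers to the finitely many letters of
$B_0$. Assume that $L_i$ has been constructed, where $i\leq l$. For $u\in\U_i$, put
\[
X(u)=\begin{pmatrix}0&\rho_i(E(u))\\ \rho_i(E(u))^{-1}&0\end{pmatrix}.
\]
By Lemmas~\ref{l:inj} and~\ref{l:pingpong}, the map $X$ is separating on $\U_i$. With a further
indeterminate $\zeta_i$, let $K_{i+1}=K_i(z_i,\tau_i,\zeta_i)$ and $d_{i+1}=d_i\cdot4d_i$. Using
Kronecker products, we define
\begin{equation}\label{eq:L}
L_{i+1}(b)=L_i(b)\otimes I\quad(b\in B_i),\qquad
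L_{i+1}([u])=I\otimes X(u)+\zeta_iI\quad(u\in\U_i).
\end{equation}
The difference of two matrices of the same kind is nonsingular, since $L_i$ and $X$ are separating.
The difference of two matrices of different kinds has the form $\pm(\zeta_iI+Z)$, where $Z$ does not
involve $\zeta_i$, and so is nonsingular too. Thus $L_{i+1}$ is separating. Note that $L_i(b)$ is a
scalar matrix for every $i$ and every $b\in B_0$.

Now fix an admissible substitution $F[s_1,\dots,s_l]$, and write $h\sigma$ for $h[s_1,\dots,s_l]$.
For $i\leq l$, let $C_i=\rho_i(E(s_i))$ if $i\in\var(F)$, and $C_i=I$ otherwise. We define invertible
matrices by
\begin{equation}\label{eq:R}
R_0=1,\qquad S_i=\diag(R_i,R_i),\qquad R_{i+1}=R_i\otimes\diag(S_i,\,S_iC_i).
\end{equation}

\begin{lemma}\label{l:subst}
Let $i\in\{0,\dots,l+1\}$, let $u$ be a subtree of $F$, and let $h$ be a sequence of subtrees of $F$.
\begin{enumerate}
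\item If $\lev(u)<i$, then $L_i([u\sigma])=R_i^{-1}L_i([u])R_i$ and
$\rho_i([u\sigma])=S_i^{-1}\rho_i([u])S_i$.
\item If $\lev(u)=i$, then $\rho_i(E(u\sigma))=S_i^{-1}\rho_i(E(u))S_iC_i$.
\item If $\lev(h)=i$, then passing from $h$ to $h\sigma$ transforms $\rho_i(\head(h))$ and
$\rho_i(\body(h))$ by $Z\mapsto S_i^{-1}ZS_i$. It transforms $\rho_i(\first(h))$ and
$\rho_i(\last(h))$ by $Z\mapsto S_i^{-1}ZS_iC_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of $\rho_i(b)$ are polynomials in $L_i(b)$. Hence the second equation of statement~1
follows from the first, and $S_i$ commutes with $\rho_i(b)$ for all $b\in B_0$. We proceed by
induction on $i$. Statement~1 is vacuous for $i=0$. Assume that it holds for some $i\leq l$.

We first observe that statement~3 holds for $h$ if statement~2 holds for the trees $u_r$ in
\eqref{eq:split}. By (A1), $\sigma$ maps the decomposition \eqref{eq:split} of $h$ to that of
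$h\sigma$. The claims for $\head$, $\first$ and $\last$ are then immediate. For $\body$, we use that
$C_i$ cancels from each quotient:
\[
\rho_i\bigl(E(u_{r-1}\sigma)E(u_r\sigma)^{-1}\bigr)
=S_i^{-1}\,\rho_i\bigl(E(u_{r-1})E(u_r)^{-1}\bigr)\,S_i.
\]

Statement~2 now follows by induction on $u$, along the three cases of \eqref{eq:E}.
If $u=y_i$, then both sides equal $C_i$. If $u=\nd ah$ is a source, then so is $u\sigma$, and
$i\notin\var(F)$ by (A2). Hence $C_i=I$, and the claim follows from statement~1. In the third case,
it follows from statement~3 for the children of the root.

It remains to prove statement~1 for $i+1$. For $\lev(u)<i$, it follows from statement~1 for $i$ by
\eqref{eq:L} and \eqref{eq:R}. For $\lev(u)=i$, statement~2 gives
\[
X(u\sigma)=\diag(S_i,S_iC_i)^{-1}\;X(u)\;\diag(S_i,S_iC_i),
\]
and we conclude by \eqref{eq:L} and \eqref{eq:R} again. For $i=l+1$, statements~2 and~3 are vacuous.
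\end{proof}

\section{Deciding Equivalence}\label{s:decide}

All matrices constructed so far have their entries in the field $K=K_{l+1}(z_{l+1},\tau_{l+1})$.
Let $h$ be a forest of level $i$. The \emph{code} of $h$ is the list of the following matrices,
together with their inverses:
\begin{itemize}
\item $\rho_k([h])$ for $i<k\leq l+1$;
\item the images under $\rho_i$ of $\head(h)$, $\body(h)$, $\first(h)$ and $\last(h)$, if
$h\neq\epsilon$.
\end{itemize}
After padding with zeros, all codes are vectors over $K$ of one dimension, which depends on $l$ only.

\begin{proposition}\label{p:code}
Two forests $h,h'$ are equal iff $\rho_{l+1}([h])=\rho_{l+1}([h'])$. Moreover, for each of the
operations $hh'$, $\nd ah$ and admissible $F[s_1,\dots,s_l]$, and for each choice of types of the
operands, one can compute a polynomial map which takes the codes of the operands to the code of the
result.
\end{proposition}

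\begin{proof}
The first statement holds because $\rho_{l+1}$ is injective and $[h]$ is a product of basis letters.
For the second, recall that codes contain inverses. Hence every group word in their matrices, and
the inverse of that word, is polynomial in the codes.

\emph{Concatenation.} Let $i=\lev(hh')$. For $k>i$, we have
$\rho_k([hh'])=\rho_k([h])\rho_k([h'])$. Assume that $i\geq0$. If $\lev(h)<i$, then
$\head(hh')=[h]\,\head(h')$, and the other three elements are those of $h'$. If $\lev(h')<i$, then
$\body(hh')=\body(h)\,[h']$, and the other three are those of $h$. If both forests have level $i$,
then $hh'$ takes $\head$ and $\first$ from $h$ and $\last$ from $h'$, and
\[
\body(hh')=\body(h)\;\head(h')\;\alpha\,\last(h)\,\first(h')^{-1}\beta\;\body(h').
\]

\emph{Forming a tree.} Let $u=\nd ah$ have level $i$. By \eqref{eq:E}, $\rho_i(E(u))$ is a product of
constant matrices and matrices from the code of $h$. We have $\head(u)=\body(u)=1$ and
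$\first(u)=\last(u)=E(u)$. For $k>i$, the matrix $L_k([u])$ is an affine function of
$\rho_i(E(u))^{\pm1}$ by \eqref{eq:L}. By Lemma~\ref{l:pingpong}, $\rho_k([u])^{\pm1}$ is polynomial
in $L_k([u])$.

\emph{Substitution.} For $j\in\var(F)$, the matrix $C_j=\rho_j(\first(s_j))$ and its inverse belong
to the code of $s_j$. By \eqref{eq:R}, all matrices $S_k^{\pm1}$ are polynomial in these.
Statements~1 and~3 of Lemma~\ref{l:subst} show that each matrix listed for $F\sigma$ equals
$S_k^{-1}ZS_k$ or $S_k^{-1}ZS_kC_k$, where $Z$ is the corresponding matrix for $F$.
\end{proof}

This brings us to the main result.

\begin{theorem}\label{t:main}
Equivalence of $\lambda$-stratified deterministic macro forest transducers is decidable, for any
number of parameters and any level map $\lambda$.

More generally, given arbitrary transducers $M,M'$, a level map $\lambda$ and a regular tree language
$\mathcal L$, it is decidable whether $M(t)=M'(t)$ for all
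$t\in\mathcal L\cap\dom_\lambda(M)\cap\dom_\lambda(M')$.
\end{theorem}

\begin{proof}
We begin with the second statement, for which we construct a polynomial tree automaton over $K$.
Its state on an input tree $t$ contains the state of a deterministic bottom-up automaton for
$\mathcal L$. For each state $q$ of $M$ or $M'$, it also records whether $\sem q(t)$ is defined in
the guarded semantics and, if so, the type of this forest. The vector for $t$ consists of the codes
of these forests, with zeros in place of undefined values.

A right-hand side is built from the constants $\epsilon,y_1,\dots,y_l$ and from the values on the
input subtrees by the three operations of Proposition~\ref{p:code}. Hence Lemma~\ref{l:types}
provides the transitions of the automaton, and Proposition~\ref{p:code} provides their polynomial
maps. The axioms are treated in the same way. Consequently, the state $p$ reached on $t$ tells
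whether $t\in\mathcal L\cap\dom_\lambda(M)\cap\dom_\lambda(M')$. For each such $p$, the entries of
\[
\rho_{l+1}([M(t)])-\rho_{l+1}([M'(t)])
\]
are computable polynomials in the vector for $t$. They all vanish iff $M(t)=M'(t)$.
By Theorem~\ref{t:hilbert}, we can decide whether they vanish on $V_p$.

For the first statement, we check by Lemma~\ref{l:types} that $\dom(M)=\dom(M')$, and then apply the
second statement with $\mathcal L=\T_\Sigma$.
\end{proof}

\section{Application to Particular Transducer Models}\label{s:apply}

For $l=0$, every substitution is admissible. Theorem~\ref{t:main} then yields the decidability of
equivalence for top-down tree-to-string transducers and top-down forest transducers
from~\cite{SMK18}.

Next, let $\lambda$ be constantly $0$. Then (A2) always holds. Condition (A1) says that the argument
for each used parameter $y_j$ evaluates to a tree which contains $y_j$ and none of
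$y_{j+1},\dots,y_l$. We call a transducer \emph{triangular} if its axiom is
$q_0(x_1,y_1,\dots,y_l)$ and all calls evaluated on its domain satisfy this condition.
The parameters in the axiom play the role of distinct initial values which the rules themselves do
not produce.

\begin{corollary}\label{c:tri}
Equivalence is decidable for triangular macro tree transducers and for triangular macro forest
transducers, with any number of parameters.
\end{corollary}

Finally, transducers with \emph{regular look-ahead} select their rules according to the states which
a bottom-up automaton reaches on the input subtrees. As in~\cite{SMK18}, we write the look-ahead
states of both transducers into the input symbols. The correctly annotated trees form a regular
language, which we take as $\mathcal L$ in Theorem~\ref{t:main}. Annotation does not change the
substitutions that are evaluated, and the domains remain regular. We obtain:

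\begin{corollary}\label{c:la}
Theorem~\ref{t:main} and Corollary~\ref{c:tri} also hold for transducers with regular look-ahead.
\end{corollary}

\section{Unrestricted Parameters}\label{s:limit}

It is natural to hope that a better code would make admissibility unnecessary in
Proposition~\ref{p:code}. We show that no such code exists. Let $\mathcal B$ be the set of ranked
trees over a binary symbol $f$ and a leaf $e$, and let $\mathcal B(y)$ be the set of such trees in
which leaves may also be labeled by one parameter $y$.

\begin{theorem}\label{t:nogo}
Let $K$ be any field, and let $c:\mathcal B\to K^n$ be injective. Then there is no bound $D$ such
that, for every $F\in\mathcal B(y)$, some polynomial map of degree at most $D$ takes $c(s)$ to
$c(F[s])$ for all $s\in\mathcal B$.
\end{theorem}

\begin{proof}
Assume that $D$ exists. We may take $K$ to be algebraically closed. We first make all substitutions
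linear, then show that $f$ is close to an affine operation, and finally count trees.

\emph{Linearization.} Let $V$ be the vector space spanned by the coordinates of the functions
$s\mapsto c(F[s])$, $F\in\mathcal B(y)$. By assumption, $V$ has finite dimension. It is closed under
precomposition with each map $s\mapsto F[s]$. Let $W$ be the dual space of $V$, and identify
$s\in\mathcal B$ with evaluation at $s$. Distinct trees give distinct vectors because $c$ is
injective, and these vectors span $W$. For every $F\in\mathcal B(y)$, the map $s\mapsto F[s]$ extends
uniquely to a linear map on $W$.

For $t\in\mathcal B$, let $A_t$ and $A'_t$ be the linear maps which extend $s\mapsto f(s,t)$ and
$s\mapsto f(t,s)$, respectively. Since $A_ts=A'_st$, every linear relation among trees $t$ also holds
among the maps $A_t$. Hence $f$ extends to a bilinear product $s\cdot t$ on $W$.

\emph{Finitely many diagonal blocks.} Let $\mathcal A_0$ be the unital algebra generated by all
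$A_t$ and $A'_t$. Let $\mathcal A$ be the algebra of functions $\mathcal B\to\mathcal A_0$ generated
by the constant functions and by $t\mapsto A_t$. It is spanned by functions which map $t$ to the
linear extension of $s\mapsto C[s,t]$, where $C$ is a tree with two parameters. For each fixed
$s\in\mathcal B$, the vector $C[s,t]$ depends linearly on $t\in W$, because
$C[s,y]\in\mathcal B(y)$. So every element of $\mathcal A$ is the restriction of a linear map
$W\to\mathrm{End}(W)$, and $\mathcal A$ has finite dimension.

Choose a composition series $0=W_0\subset\dots\subset W_r=W$ of $W$ as an $\mathcal A_0$-module, and
consider a factor $W_k/W_{k-1}$. For each $t\in\mathcal B$, evaluation at $t$ makes this factor a
simple $\mathcal A$-module. Up to isomorphism, $\mathcal A$ has only finitely many simple modules.
An isomorphism between the modules for $t$ and $t'$ commutes with $\mathcal A_0$, and thus is a scalar
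by Schur's lemma. In that case, the two actions of $\mathcal A$ coincide. We conclude that the map
$A_{t,k}$ induced by $A_t$ on $W_k/W_{k-1}$ takes only finitely many values as $t$ ranges over
$\mathcal B$.

\emph{Counting.} Fix a basis of $W$ adapted to the composition series. Write $s_k$ for the $k$th
block of coordinates of a vector $s$, and $s_{>k}$ for the part of $s$ in the later blocks.
Since $W_{k-1}$ is a two-sided ideal for the product, all $s,t\in\mathcal B$ satisfy
\begin{equation}\label{eq:tri}
(s\cdot t)_k=A_{t,k}\,s_k+(s_{>k}\cdot t_k)_k+(s_{>k}\cdot t_{>k})_k .
\end{equation}
Let $\xi_1,\dots,\xi_N\in K$ list the coordinates of $e$, the structure constants of the product, and
the entries of the finitely many matrices $A_{t,k}$. Say that an element of $K$ has \emph{weight} at
most $\omega$ if it is an integer polynomial in $\xi_1,\dots,\xi_N$ of degree at most $\omega$ whose
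coefficients have absolute values summing to at most $2^\omega$. There are at most
$(2^{\omega+1}+1)^{(\omega+1)^N}$ such elements. The weight of a product is at most the sum of the
weights. The weight of a sum of boundedly many elements exceeds their maximal weight by at most a
constant.

Let $\omega_k(\nu)$ be the maximal weight of a coordinate of $s_k$, over all trees $s$ of height at
most $\nu$. By \eqref{eq:tri}, there is a constant $\kappa$ with
\[
\omega_k(\nu+1)\leq\omega_k(\nu)+2\max_{j>k}\omega_j(\nu)+\kappa,
\]
where the empty maximum is $0$. By downward induction on $k$, each $\omega_k$ is bounded by a
polynomial. Hence the trees of height at most $\nu$ give at most $2^{p(\nu)}$ distinct vectors, for
some polynomial $p$. But for $\nu\geq1$ there are at least $2^{2^{\nu-1}}$ such trees, where $e$ has
height $0$. This is a contradiction.
\end{proof}

A code as in Proposition~\ref{p:code} for unrestricted substitution would contradict this theorem.
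Indeed, a finite case distinction on the type of $s$ can be absorbed into the polynomial map by
adding one indicator coordinate for each type. If we put $\lambda(e)=\lambda(y)=1$, all substitutions
in Theorem~\ref{t:nogo} satisfy (A1). Thus (A2) cannot be omitted from Proposition~\ref{p:code}.
If we put $\lambda(e)=\lambda(f)=0$, they all satisfy (A2), and so (A1) cannot be omitted either.

\section{Conclusion}

We have extended the decidability of equivalence from top-down tree-to-string transducers to
stratified macro forest transducers. These may have any number of parameters, may copy and nest them
without bound, and may produce outputs of doubly exponential size. The extension rests on a matrix
code in which a substitution acts by one conjugation and one multiplication on each level.
The dimension of the code is doubly exponential in the number of parameters and independent of the
rest of the transducer. We give no bound on the running time of the resulting procedure.

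Our results leave Engelfriet's question for arbitrary macro transducers unanswered, both for tree
output and for string output. Theorem~\ref{t:nogo} does not imply that either problem is undecidable.
It shows that a decision procedure cannot be obtained from a faithful polynomial code of fixed
dimension for all output terms and substitutions.

\end{document}
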